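\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{\left| #1 \right>}
\newcommand{\id}{{\cal I}}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\tv}{\Psi_{\rm tv}}
\newcommand{\Qtv}{Q_{\rm tv}}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Winding Number, Twist Symmetry and Ghost Branes
in Open String Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify, up to gauge transformations, all Takahashi--Tanimoto solutions whose complex weight function has no zero on the unit circle. The only invariant is the winding number $k$ of the weight along half of the string. Twist reverses $k$, so for $k\neq0$ the twist odd part of the solution cannot be gauged away. The action expanded around the solution is exactly $(-1)^k$ times the original action, and for odd $k$ the solution is a ghost D-brane. We give a wedge based representative of it whose energy and closed string overlap converge without regularization and are twice those of the tachyon vacuum. On a single D-brane the new solutions are necessarily complex. On a stack of D-branes we determine which of them can be made real, and obtain regular real solutions with energy below the tachyon vacuum.
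\end{abstract}

\section{Introduction}

The universal sector of cubic string field theory (CSFT) \cite{witten} is common to all D-brane backgrounds. It contains the tachyon vacuum \cite{schnabl} and solutions for several copies of the original brane \cite{EM2}. It is a basic problem to find out which other vacua it contains, and which symmetries they preserve.

One family of universal solutions was found by Takahashi and Tanimoto \cite{TT}. Its members $\Psi_g$ are built on the identity string field and are labeled by a weight function $g(w)$. A positive weight gives a pure gauge, whereas the cohomology disappears when the weight acquires a double zero on the unit circle \cite{KT,IKT}. For the simplest such weights, the energy and the closed string overlap have been shown to be those of the tachyon vacuum \cite{KMT,ishibashi,zeze14}.

Zeze \cite{zeze} asked whether a twist odd part of $g$ can produce a new vacuum which breaks twist symmetry. He studied the family
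\begin{equation}
g(w)=1+\frac a2\left(w+\frac1w\right)^2
-ib\left(w-\frac1w+w^3-\frac1{w^3}\right) \label{family}
\end{equation}
with $g\geq0$ on the unit circle, and found that it does not: the twist odd part can always be removed.

In this paper we answer the question for all complex weights without zeros on the unit circle, and find new vacua. Such a weight equals one at the midpoints $w=\pm i$. On the left half $C_L$ of the circle it therefore traces a closed curve, with winding number
\begin{equation}
k(g)=\frac1{2\pi i}\int_{C_L}d\log g\ \in\ \mathbb Z . \label{kdef}
\end{equation}
Let $T$ be the tension of the original brane. Our results are the following.
\begin{enumerate}
\item[(A)] $\Psi_g$ and $\Psi_{g'}$ are gauge equivalent if and only if $k(g)=k(g')$. If $k\neq0$, then $\Psi_g$ is not gauge equivalent to any twist even solution. Every integer $k$ occurs, and $k=\pm1$ occurs in (\ref{family}) with imaginary $b$.
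\item[(B)] An invertible linear field redefinition turns the action around $\Psi_g$ into $(-1)^k$ times the original action.
\item[(C)] $\Psi_g$ is gauge equivalent to an explicit wedge based solution with convergent observables. Its energy is $((-1)^k-1)T$, and it couples to on-shell closed strings as $(-1)^k$ copies of the original brane.
\item[(D)] On $N$ branes, $\mathrm{diag}(\Psi_{g_1},\dots,\Psi_{g_N})$ is gauge equivalent to a real solution if and only if each winding number $k$ occurs as often as $-k$. In particular, on two branes there is a regular real solution lying $2T$ below the tachyon vacuum.
\end{enumerate}
A positive weight has $k=0$, so there is no conflict with \cite{zeze}.

For odd $k$, (B) and (C) are the properties of a ghost D-brane \cite{OT}. Several candidates for this object are known. Those of \cite{MS,HK} use singular gauge transformations and are defined through a regularization. The candidate of Masuda, Noumi and Takahashi \cite{MNT} has the expected energy and boundary state, but it contains an identity-like term whose action also needs regularization \cite{erlerid}. It was extended to several ghost branes in \cite{zeze17}, where the spectrum around a ghost brane was left as an open problem. Kudrna and Schnabl \cite{KS} found a complex numerical candidate. To our knowledge, the solution below is the first analytic ghost brane which needs no regularization, and the first whose fluctuations are determined exactly.

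Our main observation is that the star algebra contains invertible elements of every ghost number, and that $\Psi_g$ takes the pure gauge form with a ``gauge parameter'' of ghost number $-k$. We use several ideas from elsewhere. It is a classical fact that a loop with winding is represented on a fermion Fock space by a charged operator \cite{PS}. Branes with shifted ghost number, and the signs they produce in the action, are familiar in topological string theory \cite{graded}. The passage to a wedge based solution follows Maccaferri \cite{maccaferri} and Erler and Maccaferri \cite{EM1,EM2}.

Section \ref{sec:sol} introduces the solutions. We derive (B) in Section \ref{sec:redef}, (C) in Section \ref{sec:energy}, and (A) and (D) in Section \ref{sec:twist}. Section \ref{sec:concl} discusses what remains open.

\section{Universal solutions with winding}
\label{sec:sol}

\subsection{Twist and reality in CSFT}

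We write star products by juxtaposition, $Q$ for the BRST operator, $1$ or $\id$ for the identity string field, and $|X|$ for the ghost number of $X$. On a D25-brane, with unit coupling and per unit volume,
\begin{equation}
S[\Psi]=-\Tr\left(\tfrac12\Psi Q\Psi+\tfrac13\Psi^3\right),\qquad
T=\frac1{2\pi^2}.
\end{equation}
The energy of a static solution is $E=-S=-\frac16\Tr\Psi^3$. The trace is supported at ghost number three, so $\Tr(XY)=\Tr(YX)$ without a sign. The same holds for the trace $\Tr_{\cal V}$ with an on-shell closed string vertex operator at the midpoint, which is supported at ghost number one.

Two solutions are gauge equivalent if
\begin{equation}
\Psi'=VQV^{-1}+V\Psi V^{-1},\qquad |V|=0. \label{gauge}
\end{equation}
The twist $\Omega$ and the antilinear reality conjugation $\ddagger$ preserve ghost number and satisfy \cite{KS,lectures}
\begin{align}
\Omega(XY)&=(-1)^{|X||Y|+1}\,\Omega Y\,\Omega X, & \Omega QX&=Q\Omega X,\\
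(XY)^\ddagger&=Y^\ddagger X^\ddagger, & (QX)^\ddagger&=-(-1)^{|X|}QX^\ddagger .
\end{align}
A solution is twist even if $\Omega\Psi=\Psi$ and real if $\Psi^\ddagger=\Psi$. Both operations preserve the relation (\ref{gauge}), with $V$ replaced by $(-\Omega V)^{-1}$ and $(V^\ddagger)^{-1}$ respectively.

Any statement of gauge inequivalence needs a restriction on the gauge parameters. We make the standard one: they lie in an associative star algebra in which $Q$ has its usual cohomology. We need only
\begin{equation}
H^n(Q)=0\quad(n<0),\qquad H^0(Q)=\mathbb C\,\id\neq0 . \label{H0}
\end{equation}
At zero momentum this expresses $\{Q,b_0\}=L_0$ and the fact that $\ket0$ is the only state with $L_0=0$ and ghost number at most zero. At nonzero momentum it is part of the no-ghost theorem \cite{noghost}.

\subsection{Universal solutions}

Put $w=e^{i\sigma}$, and let $C_L$ be the arc $-\pi/2\leq\sigma\leq\pi/2$. We call a smooth complex function on the unit circle \emph{admissible} if
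\begin{equation}
g(-1/w)=g(w),\qquad g(\pm i)=1,\qquad g(w)\neq0 .
\end{equation}
The first condition implies $\partial g(\pm i)=0$. Let $Q(f)$, $C(f)$ and $q(f)$ be the integrals $\oint\frac{dw}{2\pi i}f$ of the BRST current $j_B$, the ghost $c$ and the ghost number current. A subscript $L$ restricts the integral to $C_L$. The solution and its kinetic operator are \cite{TT}
\begin{equation}
\Psi_g=\left\{Q_L(g-1)-C_L\!\left(\frac{(\partial g)^2}{g}\right)\right\}\id,
\qquad
Q_g=Q(g)-C\!\left(\frac{(\partial g)^2}{g}\right). \label{sol}
\end{equation}
Let $\gamma$ equal $g$ on $C_L$ and $1$ on the other half of the circle. Left multiplication by $\Psi_g$ is the operator in braces, so that
\begin{equation}
QX+\Psi_gX=Q_\gamma X, \label{left}
\end{equation}
where $Q_\gamma$ is defined by the same formula as $Q_g$. We shall also use the commutators \cite{TT}
\begin{equation}
[q(h),Q(f)]=Q(hf)-2C(\partial h\,\partial f),\qquad [q(h),C(f)]=C(hf).
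\label{comm}
\end{equation}
These formulas follow from equal-time commutators and do not require the functions to be real or analytic.

Twist replaces $g(w)$ by $g(-w)=g(1/w)$, which reverses the direction of $C_L$. The conjugation $\ddagger$ replaces $g$ by its complex conjugate on the circle \cite{KMT}. Hence
\begin{equation}
\Omega:\ k\mapsto-k,\qquad \ddagger:\ k\mapsto-k . \label{flip}
\end{equation}

\subsection{Polynomial solutions}

An admissible Laurent polynomial with highest power $w^n$ is a polynomial of degree $n$ in $s=\sin\sigma$ without roots in $[-1,1]$. As $s$ runs from $-1$ to $1$, the argument of each linear factor changes by less than $\pi$ in absolute value. A winding number $k\neq0$ thus requires $n\geq2|k|+1$. The bound is attained by
\begin{equation}
g=(-1)^k\left(\cos\frac{\pi k}n+is\sin\frac{\pi k}n\right)^n,\qquad n=2|k|+1,
\label{example}
\end{equation}
since the bracket has positive real part and its argument runs from $-\pi k/n$ to $\pi k/n$.

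The cubic family (\ref{family}) is therefore the first one in which winding is possible. For real $a$ and $b=i\beta$ with real $\beta\neq0$, it reads
\begin{equation}
g=1+2a(1-s^2)+8i\beta s(1-s^2).
\end{equation}
For $|s|<1$ this curve crosses the real axis only at $s=0$, where $g=1+2a$. So
\begin{equation}
k=\begin{cases}0&(a>-1/2),\\ -\mathrm{sgn}\,\beta&(a<-1/2).\end{cases}
\label{kfamily}
\end{equation}

\section{Field redefinition and cohomology}
\label{sec:redef}

For an invertible string field $W$ of any ghost number, define
\begin{equation}
\Psi[W]=-(QW)W^{-1}.
\end{equation}
This field has ghost number one. Applying $Q$ to $QW=-\Psi[W]W$ shows that it solves the equation of motion. If $|V|=0$, then
\begin{equation}
\Psi[VW]=VQV^{-1}+V\Psi[W]V^{-1}. \label{VW}
\end{equation}
Thus two invertible fields of equal ghost number give gauge equivalent solutions. We now show that $\Psi_g=\Psi[U]$ with $|U|=-k$.

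\subsection{An invertible string field with ghost number}

The function $\gamma$ winds $k$ times on the full circle, so $\gamma=w^ke^{h}$ with $h=\sum h_nw^n$ single valued. Since $\gamma$ is piecewise smooth with a continuous derivative, $h_n=O(|n|^{-3})$. The modes of the ghost current obey $[q_m,q_n]=m\delta_{m+n}$, and normal ordering $e^{\pm q(h)}$ gives the finite factor $\exp(\frac12\sum_{n>0}nh_nh_{-n})$.

The factor $w^k$ is produced by a shift of the ghost modes, as in \cite{KT}. Define the invertible operator $\Lambda$, commuting with the matter fields, by
\begin{equation}
\Lambda\ket0=b_{-2}\ket0,\qquad \Lambda c_n=-c_{n+1}\Lambda,\qquad
\Lambda b_n=-b_{n-1}\Lambda .
\end{equation}
Then $G=e^{q(h)}\Lambda^k$ has ghost number $-k$ and satisfies
\begin{equation}
GcG^{-1}=(-1)^k\gamma\,c,\qquad GbG^{-1}=(-1)^k\gamma^{-1}b. \label{Gbc}
\end{equation}

To find its action on $Q$, exponentiate (\ref{comm}). For $\lambda=e^h$ this gives
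\begin{equation}
e^{q(h)}j_Be^{-q(h)}=\lambda j_B+2\partial(c\,\partial\lambda)
-\frac{(\partial\lambda)^2}\lambda\,c,\qquad
e^{q(h)}Q_fe^{-q(h)}=Q_{\lambda f}. \label{jB}
\end{equation}
The current $j_B(w)$ is defined by point splitting. Its change under $c\to\lambda c$, $b\to\lambda^{-1}b$ therefore depends only on $\lambda$ near $w$, and the first expression in (\ref{jB}) applies also to $\lambda=w^k$. Since $j_B$ is odd in the ghosts, $\Lambda^kQ\Lambda^{-k}=(-1)^kQ_{w^k}$. The second formula now gives
\begin{equation}
GQG^{-1}=(-1)^kQ_\gamma . \label{GQ}
\end{equation}

Next we show that $G$ acts only on the left half of the string. Bosonize the ghosts as $c=\,:\!e^{\phi}\!:$ and $b=\,:\!e^{-\phi}\!:$, where
\begin{equation}
\phi(e^{i\sigma})=\phi_0+i\sigma q_0-\sum_{n\neq0}\frac{q_n}ne^{-in\sigma},
\qquad \Lambda=e^{-\phi_0}(-1)^{q_0}.
\end{equation}
Choose the branch on which $\log\gamma=ik\sigma+h$ runs from $0$ at $\sigma=-\pi$ to $2\pi ik$ at $\sigma=\pi$. Integration by parts gives
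\begin{equation}
-\frac1{2\pi i}\int_{-\pi}^{\pi}\phi\,d\log\gamma=-k\phi_0-i\pi kq_0+q(h).
\end{equation}
Because $d\log\gamma$ vanishes outside $C_L$, we obtain
\begin{equation}
G\ \propto\ :\exp\left(-\frac1{2\pi i}\int_{C_L}\phi\,d\log g\right): ,
\label{vertex}
\end{equation}
with a finite nonzero constant. This is a vertex operator of integer charge smeared over the left half string, with a density that vanishes at the midpoints. The inverse $G^{-1}$ has the same form with $g\to1/g$.

The two-string and three-string vertices glue half strings by the same map $w\to-1/w$. Hence, as for any left half operator, $G(XY)=(GX)Y$. It follows that
\begin{equation}
U=G\id,\qquad U^{-1}=G^{-1}\id
\end{equation}
are inverse to each other in the star algebra. Applying (\ref{GQ}) to $U$, and using (\ref{left}) and $Q\id=0$, we find $QU+\Psi_gU=0$. That is,
\begin{equation}
\Psi_g=\Psi[U],\qquad |U|=-k . \label{main}
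\end{equation}
For $k=0$ this is the pure gauge form given in \cite{TT}.

\subsection{The action around the solution}

Define an automorphism of the star algebra, preserving ghost number, by
\begin{equation}
\alpha(X)=(-1)^{k|X|}\,UXU^{-1}.
\end{equation}
From $QU=-\Psi_gU$ and $QU^{-1}=(-1)^kU^{-1}\Psi_g$ we have $Q_g(UXU^{-1})=(-1)^kU(QX)U^{-1}$. Together with cyclicity at $|X|=3$, this gives
\begin{equation}
Q_g\,\alpha(X)=\alpha(QX),\qquad \Tr\alpha(X)=(-1)^k\Tr X. \label{alpha}
\end{equation}
Consequently the action $S_g$ with kinetic operator $Q_g$ obeys
\begin{equation}
S_g[\alpha(\Phi)]=(-1)^kS[\Phi], \label{sign}
\end{equation}
which is (B).

By (\ref{alpha}), $Q_g$ has the ordinary open string cohomology at every ghost number. The integer $k$ is seen by strings stretched between the solution and the original brane. Their kinetic operator is $Q_\gamma$, and (\ref{GQ}) gives $H^{n}(Q_\gamma)\cong H^{n+k}(Q)$.

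\subsection{A second derivation of the sign}

The sign in (\ref{sign}) can be checked without introducing $U$. On the full circle $\log g$ is single valued, because the two halves wind oppositely. Choose $\log g(-i)=0$, so that $\log g(i)=2\pi ik$, and write
\begin{equation}
\log g=i\pi k+\frac{\pi k}2\left(w-\frac1w\right)+f(w),\qquad
f(-1/w)=f(w),\quad f(\pm i)=0 .
\end{equation}
The operator $q(f)-\frac32f_0$, where $f_0$ is the constant Fourier mode of $f$, is conserved on the string vertices \cite{TT,KMT}. The ghost current conservation law \cite{RZ} says that $q_1-q_{-1}$ is conserved up to a constant. That constant vanishes, because $q_1-q_{-1}$ is twist odd and the vertices are twist invariant. Hence the exponential of
\begin{equation}
D=\frac{\pi k}2(q_1-q_{-1})+q(f)-\frac32f_0
\end{equation}
preserves both vertices. By (\ref{jB}), $e^DQe^{-D}=Q_{(-1)^kg}=(-1)^kQ_g$. If we substitute $(-1)^ke^D\Phi$ into $S_g$, the quadratic and the cubic term are each multiplied by $(-1)^k$, in agreement with (\ref{sign}).

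\section{Vacuum energy and closed string overlap}
\label{sec:energy}

The action of an identity based solution cannot be evaluated directly. We therefore replace $U$ by another invertible field of the same ghost number.

Fix a closed arc $J$ inside $0<\sigma<\pi/2$. By (\ref{VW}) and (\ref{main}) we may first make a gauge transformation to the weight $g=e^{ik\vartheta(\sigma)}$ on $C_L$, where $\vartheta$ is smooth, vanishes below $J$ and equals $2\pi$ above $J$. The insertion (\ref{vertex}) then stays away from both the boundary and the midpoint.

\subsection{Intertwining fields}

We use the real string fields $K,B,c$ \cite{okawa,lectures}, with $e^{-tK}$ the wedge state of width $t$ and
\begin{equation}
B^2=c^2=[K,B]=0,\quad \{B,c\}=1,\quad QB=K,\quad Qc=cKc .
\end{equation}
Set
\begin{equation}
F=\frac{e^{-K/4}}{\sqrt{1+K}},\qquad
H=\frac{1-F^2}K=\frac P{1+K},\qquad P=1+\int_0^{1/2}\!dt\,e^{-tK},
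\end{equation}
and
\begin{equation}
\tv=Fc\frac BHcF .
\end{equation}
This is a solution of Okawa's form \cite{okawa}. In the half plane $\mathrm{Re}\,K\geq0$, $F$ vanishes at infinity and the only zero of $1-F^2$ is a simple one at $K=0$. Such a solution is a tachyon vacuum \cite{erler2,MS,lectures}:
\begin{equation}
\tfrac16\Tr\tv^3=T,\qquad \Tr_{\cal V}\tv=-{\cal A}_0({\cal V}), \label{known}
\end{equation}
where ${\cal A}_0$ is the suitably normalized disk amplitude on the original brane. Let $\Qtv$ be the kinetic operator around $\tv$.

Consider string fields $u$ which commute with $B$ in the graded sense, $Bu=(-1)^{|u|}uB$. Following \cite{EM1,EM2}, but allowing any ghost number, we define
\begin{equation}
\hat u=\Qtv\big(\sqrt H\,Bu\sqrt H\big).
\end{equation}
We claim that
\begin{equation}
\hat1=1,\qquad \hat u\,\hat v=\widehat{uv},\qquad
(\hat u)^\ddagger=\widehat{u^\ddagger}. \label{hom}
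\end{equation}
Indeed, using $BcB=B$,
\begin{equation}
\hat u=\sqrt H(Ku-BQu)\sqrt H+FcB\frac F{\sqrt H}u\sqrt H
+\sqrt Hu\frac F{\sqrt H}BcF. \label{hat}
\end{equation}
For $u=1$ this is $KH+F^2=1$. If we multiply (\ref{hat}) by $\sqrt HB$ from the left, the last term vanishes and the others give
\begin{equation}
\sqrt HB\,\hat u=(KH+F^2)Bu\sqrt H=Bu\sqrt H .
\end{equation}
Applying this identity to $v$, we get $(\sqrt HBu\sqrt H)\,\hat v=\sqrt HBuv\sqrt H$. Acting with $\Qtv$ and using $\Qtv\hat v=0$ proves the second claim. In the third, the sign $(-1)^{|u|}$ from moving $\ddagger$ through $\Qtv$ cancels the sign from reordering $u^\ddagger B$.

The field $U$ does not commute with $B$, but this can be corrected. Put $B'=(-1)^kUBU^{-1}$. By (\ref{Gbc}), $B'-B$ is an integral of $b$ over $J$, and $Uc=(-1)^kcU$. Hence $B'^2=0$ and $\{B',c\}=1$. These relations show that
\begin{equation}
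R=Bc+cB',\qquad R^{-1}=B'c+cB
\end{equation}
are mutually inverse, and that $BR=BcB'=RB'$. Therefore
\begin{equation}
u=RU \label{u}
\end{equation}
is invertible, has ghost number $-k$, and obeys $Bu=(-1)^kuB$.

\subsection{The wedge based solution}

By (\ref{hom}), $\Sigma=\hat u$ is invertible, and $\Sigma^{-1}$ is given by (\ref{hat}) with $u$ replaced by $u^{-1}$. The equation $\Qtv\Sigma=0$ reads $Q\Sigma=-\tv\Sigma+(-1)^k\Sigma\tv$. Our solution is thus
\begin{equation}
\Psi_*=\Psi[\Sigma]=\tv-(-1)^k\,\Sigma\tv\Sigma^{-1}. \label{regular}
\end{equation}
It is universal, and it is the gauge transform of $\Psi_g$ by $V=\Sigma U^{-1}$.

The difference $\Phi=\Psi_*-\tv$ satisfies $\Qtv\Phi+\Phi^2=0$. Expanding the action around $\tv$, and using cyclicity and (\ref{known}), we obtain
\begin{equation}
E(\Psi_*)=-T-\tfrac16\Tr\Phi^3
=-T+\frac{(-1)^k}6\Tr\left(\Sigma\tv^3\Sigma^{-1}\right)
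=\left((-1)^k-1\right)T. \label{energy}
\end{equation}
In the same way,
\begin{equation}
\Tr_{\cal V}\Psi_*=(-1)^k{\cal A}_0({\cal V})-{\cal A}_0({\cal V}).
\label{overlap}
\end{equation}
In Ellwood's interpretation \cite{ellwood}, the first term is the disk amplitude of the new background.

The indirect definition of the energy of $\Psi_g$ used in \cite{KMT} gives the same value. The same $V$ maps $\Psi_g+\alpha(\tv)$ to $\tv$, and by (\ref{sign}) this configuration has energy $-(-1)^kT$ relative to $\Psi_g$.

\subsection{Convergence}
\label{sec:conv}

To complete (C), we show that the traces just used are convergent and cyclic. Each is a finite sum of terms
\begin{equation}
\Tr\big(f_1(K)O_1\cdots f_n(K)O_n\big), \label{word}
\end{equation}
or of the same terms with $\Tr_{\cal V}$. Here $O_a$ is $B$, $c$, $U^{\pm1}$, or a local field smeared smoothly over $J$.

Each $f_a$ is a polynomial in $K$ times $\int_0^\infty d\mu(t)e^{-tK}$, with $\int e^{t/2}d|\mu|<\infty$. This is clear for $e^{-K/4}$ and $(1+K)^{-1/2}$. For the powers of $P$ it follows from the binomial series, since $\int_0^{1/2}e^{t/2}dt<1$. Moreover, every term of (\ref{regular}) contains the two factors $e^{-K/4}$ of $\tv$. So (\ref{word}) is an integral of correlators on cylinders of circumference $L\geq1/2$, with powers of $K$ acting as derivatives with respect to the widths.

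The field $B$ commutes with $K$, and its graded commutators with the other insertions are numbers or are again insertions in $J$. Since $B^2=0$, we can reduce to terms with at most one $B$, placed in the middle of the widest strip. Its integral converges exponentially toward the midpoint, as usual.

The ghost correlators are Gaussian in $\phi$. Charges $e_a$ at points $z_a$ of the cylinder, with total charge three, contribute
\begin{equation}
\exp\sum_{a<b}e_ae_b\,\Delta(z_a-z_b),\qquad
\Delta(z)=\log\left(\frac L\pi\sin\frac{\pi z}L\right). \label{gauss}
\end{equation}
The points are ordered so that $0<\mathrm{Re}(z_a-z_b)<L$. In this strip the sine has positive real part, and we take the principal logarithm. For $U^{\pm1}$ the point charge is replaced by a smooth density on a compact vertical segment, and the self-contraction uses the smooth function $\Delta(z)-\log z$. The two ghosts of ${\cal V}$ sit at $\pm i\infty$ and contribute a factor independent of the $z_a$. Since $\Delta(L-z)=\Delta(z)$, the correlators are cyclic also when $U^{\pm1}$ is carried around the cylinder.

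It remains to consider strips of vanishing width. The integral of $\Delta$ against a smooth compactly supported density is smooth up to either side of the segment, because all derivatives can be moved onto the density. Thus every contraction involving $U^{\pm1}$ is smooth. The other contractions are poles of finite order. Between insertions in $J$ they are integrated against smooth functions, and so have smooth one-sided limits. The boundary $c$ insertions never meet $J$ and are regular among themselves.

The integrand of (\ref{word}) is therefore smooth in the widths, including at zero width. Since $L\geq1/2$ and the segments have bounded height, it grows at most like a power of $L$, and so do its derivatives. The integrals converge absolutely, and the algebraic manipulations above are valid inside them. The same argument applies to contractions with Fock states, which add a strip of width one.

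The lower bound on $L$ is the reason for our choice of $F$. It excludes the singularity that bulk $c$ insertions produce on thin cylinders \cite{maccaferri}.

\section{Twist symmetry and reality of the vacua}
\label{sec:twist}

\subsection{Gauge orbits}

We treat $N$ branes at once. String fields are now $N\times N$ matrices, and $\ddagger$ includes transposition. We say that an invertible matrix $W$ has type $(k_1,\dots,k_N)$ if its $j$th column has ghost number $-k_j$. The $j$th row of $W^{-1}$ then has ghost number $k_j$. As before, $\Psi[W]$ is a solution and (\ref{VW}) holds. The solution $\mathrm{diag}(\Psi_{g_1},\dots,\Psi_{g_N})$ is of this form, with $k_j=k(g_j)$.

We show that \emph{$\Psi[W]$ and $\Psi[W']$ are gauge equivalent if and only if the types of $W$ and $W'$ agree up to order.}

Suppose that the types agree. Permuting the columns of $W$ does not change $\Psi[W]$. After a suitable permutation, $V=W'W^{-1}$ has ghost number zero and is the required gauge parameter.

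Conversely, suppose that $\Psi[W']=\Psi[VW]$ with $|V|=0$, and put
\begin{equation}
Z=W'^{-1}VW,\qquad |Z_{ij}|=k'_i-k_j .
\end{equation}
Both $W'$ and $W'Z$ satisfy $QX=-\Psi[W']X$. The Leibniz rule then gives $QZ=0$, and likewise $QZ^{-1}=0$. For a closed string field $X$, let $\varepsilon(X)$ be the coefficient of $\id$ in its cohomology class, so that $\varepsilon(X)=0$ unless $|X|=0$. By (\ref{H0}) a closed field of negative ghost number is exact, and so is its product with any closed field. Hence $\varepsilon(XY)=\varepsilon(X)\varepsilon(Y)$. Applying $\varepsilon$ to $ZZ^{-1}=1$ shows that the numerical matrix $\varepsilon(Z_{ij})$ is invertible. Its entries vanish unless $k'_i=k_j$, so a nonzero term of its determinant gives a permutation which matches the two types.

For $N=1$ this is the first part of (A). Now suppose that $\Psi_g$ is gauge equivalent to a twist even solution $\Phi$ of any form. Then $\Omega\Psi_g$ is also equivalent to $\Omega\Phi=\Phi$, and hence to $\Psi_g$. By (\ref{flip}) this forces $k=0$. Together with (\ref{example}) and (\ref{kfamily}), this proves (A).

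The action $S_g$ does have a reflection symmetry, $\alpha\Omega\alpha^{-1}$, like the deformed twist operator of \cite{zeze}. For $k\neq0$, however, it is not the product of $\Omega$ and a gauge transformation, because no such product fixes $\Psi_g$. In this sense the original twist symmetry is spontaneously broken.

\subsection{Real solutions}

If $\Psi=\mathrm{diag}(\Psi_{g_1},\dots,\Psi_{g_N})$ is gauge equivalent to a real solution, it is equivalent to $\Psi^\ddagger$. By (\ref{flip}) and the classification, the list of winding numbers is then invariant under $k\to-k$. This is the necessity in (D).

For the converse, an entry with $k=0$ can be transformed to zero. It is therefore enough to construct a real solution of type $(k,-k)$ on two branes.

Let $b(iy)$ and $c(iy)$ be the identity based fields with a ghost at height $y$ in the sliver frame. We normalize them by $B=\int dy\,b(iy)$ and $\{b(iy),c(iy')\}=\delta(y-y')$. The conjugation $\ddagger$ acts by the reflection $z\to-\bar z$, which fixes $iy$. These fields are thus real, just as $B$ and $c$ are. Choose smooth real functions $r$ and $v$, supported at the heights belonging to $J$, with $\int r\,dy=0$ and $\int rv\,dy=1$. Put
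\begin{equation}
\tilde c=\int dy\,r(y)c(iy),\qquad \tilde b=\int dy\,v(y)b(iy),\qquad
\Gamma=\tilde b\tilde c-\tilde c\tilde b .
\end{equation}
The fields $\tilde b$ and $\tilde c$ are real and nilpotent, anticommute with $B$, and satisfy $\{\tilde b,\tilde c\}=1$. Hence
\begin{equation}
\Gamma^2=1,\qquad \Gamma^\ddagger=-\Gamma,\qquad [B,\Gamma]=0 .
\end{equation}
With $u$ from (\ref{u}), define
\begin{equation}
m=\frac1{\sqrt2}\begin{pmatrix}1&1\\ \Gamma&-\Gamma\end{pmatrix}
\begin{pmatrix}u&0\\0&(u^\ddagger)^{-1}\end{pmatrix},\qquad
\eta=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\end{equation}
The matrix $m$ is invertible and of type $(k,-k)$, and its entries commute with $B$ in the graded sense. Direct multiplication gives $m^\ddagger m=\eta$. Applying (\ref{hom}) entry by entry, we find that $\hat m$ is invertible with $\hat m^{-1}=\eta\,\hat m^\ddagger$. Therefore
\begin{equation}
\Psi[\hat m]=\tv-(-1)^k\,\hat m\,\tv\eta\,\hat m^\ddagger , \label{real}
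\end{equation}
where $\tv$ multiplies the unit matrix. This expression is manifestly real.

The new insertions are smeared ghosts and the reflected vertex operators $(U^\ddagger)^{\pm1}$. All lie in $J$, so Section \ref{sec:conv} applies. The calculation (\ref{energy}), with a trace over the two branes, gives
\begin{equation}
E=2\left((-1)^k-1\right)T .
\end{equation}
For odd $k$ this is $-4T$, while the tachyon vacuum of two branes has energy $-2T$. This completes the proof of (D).

\section{Conclusions and discussions}
\label{sec:concl}

The universal solutions with nowhere vanishing weight fall into infinitely many gauge orbits, labeled by a winding number which only the twist odd modes can make nonzero. The orbit $k$ is the original brane with its ghost number shifted by $k$, and for odd $k$ it is a ghost brane. Regularity of the field redefinition which restores $Q$ is thus not sufficient for a solution to be pure gauge.

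For the family (\ref{family}) with real $a$ and imaginary $b$, our results and those of \cite{KMT,ishibashi} combine into
\begin{equation}
E=\begin{cases}
0&(a>-1/2),\\
-T&(a=-1/2,\ b=0),\\
-2T&(a<-1/2,\ b\neq0).
\end{cases}
\end{equation}
The Takahashi--Tanimoto tachyon vacuum is a point where the brane and the two ghost branes with $k=\pm1$ meet.

Several questions remain. We have not classified weights with zeros on the unit circle, which form the walls between the orbits. Also, the numerical ghost brane of \cite{KS} is twist even, so by (A) it cannot belong to our orbits. A numerical search for these must keep the odd levels.

Finally, the violation of reality was regarded in \cite{KS} as the reason why a ghost brane does not conflict with the consistency of the theory. For our solutions this works on one brane, but (\ref{real}) shows that it fails on two. We expect that the flag states of \cite{EM2} carry (\ref{real}) to a real solution on a single brane, although we have not checked the convergence of that construction. In any case, if backgrounds of negative tension are to be excluded from CSFT, a condition beyond reality and finiteness of the observables is needed.

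\begin{thebibliography}{99}

\bibitem{witten} E.~Witten, {\it Non-commutative geometry and string field theory}, Nucl.\ Phys.\ {\bf B268} (1986) 253.

\bibitem{schnabl} M.~Schnabl, {\it Analytic solution for tachyon condensation in open string field theory}, hep-th/0511286.

\bibitem{EM2} T.~Erler and C.~Maccaferri, {\it String field theory solution for any open string background. II}, arXiv:1909.11675.

\bibitem{TT} T.~Takahashi and S.~Tanimoto, {\it Marginal and scalar solutions in cubic open string field theory}, hep-th/0202133.

\bibitem{KT} I.~Kishimoto and T.~Takahashi, {\it Open string field theory around universal solutions}, hep-th/0205275.

\bibitem{IKT} S.~Inatomi, I.~Kishimoto and T.~Takahashi, {\it Homotopy operators and one-loop vacuum energy at the tachyon vacuum}, arXiv:1106.5314.

\bibitem{KMT} I.~Kishimoto, T.~Masuda and T.~Takahashi, {\it Observables for identity-based tachyon vacuum solutions}, arXiv:1408.6318.

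\bibitem{ishibashi} N.~Ishibashi, {\it Comments on Takahashi-Tanimoto's scalar solution}, arXiv:1408.6319.

\bibitem{zeze14} S.~Zeze, {\it Gauge invariant observables from Takahashi-Tanimoto scalar solutions in open string field theory}, arXiv:1408.1804.

\bibitem{zeze} S.~Zeze, {\it Twist symmetry and classical solutions in open string field theory}, hep-th/0508196.

\bibitem{OT} T.~Okuda and T.~Takayanagi, {\it Ghost D-branes}, hep-th/0601024.

\bibitem{MS} M.~Murata and M.~Schnabl, {\it Multibrane solutions in open string field theory}, arXiv:1112.0591.

\bibitem{HK} H.~Hata and T.~Kojita, {\it Singularities in K-space and multi-brane solutions in cubic string field theory}, arXiv:1209.4406.

\bibitem{MNT} T.~Masuda, T.~Noumi and D.~Takahashi, {\it Constraints on a class of classical solutions in open string field theory}, arXiv:1207.6220.

\bibitem{erlerid} T.~Erler, {\it The identity string field and the sliver frame level expansion}, arXiv:1208.6287.

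\bibitem{zeze17} S.~Zeze, {\it Classical solution for ghost D-branes in string field theory}, arXiv:1704.00564.

\bibitem{KS} M.~Kudrna and M.~Schnabl, {\it Universal solutions in open string field theory}, arXiv:1812.03221.

\bibitem{PS} A.~Pressley and G.~Segal, {\it Loop Groups}, Oxford University Press (1986).

\bibitem{graded} M.~R.~Douglas, {\it D-branes, categories and N=1 supersymmetry}, hep-th/0011017; C.~I.~Lazaroiu, {\it Graded Lagrangians, exotic topological D-branes and enhanced triangulated categories}, hep-th/0105063.

\bibitem{maccaferri} C.~Maccaferri, {\it A simple solution for marginal deformations in open string field theory}, arXiv:1402.3546.

\bibitem{EM1} T.~Erler and C.~Maccaferri, {\it String field theory solution for any open string background}, arXiv:1406.3021.

\bibitem{lectures} T.~Erler, {\it Four lectures on analytic solutions in open string field theory}, arXiv:1912.00521.

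\bibitem{noghost} M.~Kato and K.~Ogawa, Nucl.\ Phys.\ {\bf B212} (1983) 443; I.~B.~Frenkel, H.~Garland and G.~J.~Zuckerman, Proc.\ Natl.\ Acad.\ Sci.\ USA {\bf 83} (1986) 8442.

\bibitem{RZ} L.~Rastelli and B.~Zwiebach, {\it Tachyon potentials, star products and universality}, hep-th/0006240.

\bibitem{okawa} Y.~Okawa, {\it Comments on Schnabl's analytic solution for tachyon condensation in Witten's open string field theory}, hep-th/0603159.

\bibitem{erler2} T.~Erler, {\it Split string formalism and the closed string vacuum, II}, hep-th/0612050.

\bibitem{ellwood} I.~Ellwood, {\it The closed string tadpole in open string field theory}, arXiv:0804.1131.

\end{thebibliography}
\end{document}
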